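\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{ma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\LL}{\mathbb L}
\newcommand{\be}{\mathbf e}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title[Minimal Christoffel formulas and their converse]{Minimal Christoffel formulas for matrix biorthogonal polynomials on the real line, and their converse}
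\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Christoffel formula gives the biorthogonal matrix polynomials of a perturbed form in terms of the original ones, through quasideterminants whose order does not grow with the degree. We determine which perturbations have such a formula and how small its order can be. The order is measured on the Christoffel--Darboux kernel, and the formula may involve arbitrary regular meromorphic factors that change with the degree.

Formulas of bounded order exist if and only if the perturbation is a two-sided multiplication by regular rational matrices plus a term of finite rank. For all large degrees the least order is the minimum of an explicit count of zeros, poles and masses.

Finally, the minimum is evaluated for $p\times p$ Geronimus--Uvarov transformations with monic polynomials of total degree $N$. The known order $Np$ cannot be improved for general forms. For Hankel forms it can always be lowered to $Np-\lfloor N/2\rfloor$, and this value is sharp.
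\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

If a linear functional is multiplied by a polynomial of degree $N$, the new orthogonal polynomials of every degree are obtained from the old ones by solving a linear system of order $N$. This is Christoffel's theorem \cite{Chr}. Geronimus \cite{Ger} studied division by a polynomial, Uvarov \cite{Uva} treated quotients of polynomials and added masses, and Zhedanov \cite{Zhe} described these operations as linear spectral transformations of the Stieltjes function. In random matrix theory it is known that about half of the classical order suffices when Christoffel--Darboux kernels are allowed as entries \cite{AV,BDS,BS}. Determinants of this kind for scalar non-Hankel forms are given in \cite{HO}, and for diagonal rational perturbations of Riemann--Hilbert problems in \cite{BC}. In the opposite direction, linear relations of fixed length between two scalar orthogonal families were shown in \cite{Pet}, under a nondegeneracy condition, to force a rational relation between the functionals.

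For $p\times p$ matrix polynomials the Christoffel transformation was studied in \cite{IMRN}. \'Alvarez-Fern\'andez, Ariznabarreta, Garc\'ia-Ardila, Ma\~nas and Marcell\'an \cite{source} then considered general, not necessarily Hankel, forms and the Geronimus--Uvarov transformation
\begin{equation}\label{eq:GU}
\hat u_{x,y}W_G(y)=W_C(x)u_{x,y},\qquad N_C:=\deg W_C,\quad N_G:=\deg W_G,\quad N:=N_C+N_G;
\end{equation}
see also \cite{AGMM1,AGMM2}. For monic $W_C$ and $W_G$ their main theorem expresses both perturbed families and the norms as quasideterminants with a pivot block of order $Np$. Ma\~nas and Rojas \cite{MR1,MR2,MR3} obtained formulas for mixed-type multiple orthogonality and a class of singular leading coefficients. Kozhan and Vaktn\"as \cite{KV} treated diagonal rational perturbations for arbitrary multi-indices.

The most general construction known to us is the recent one of Ma\~nas \cite{Man}. It allows independent regular rational matrices on both arguments, together with masses, on algebraic supports of any dimension $s$. It gives both families, the reproducing kernel and a determinantal existence criterion. It also counts the orders of the resulting determinants, which are bounded on curves and $O(n^{s-1})$ in general. These counts refer to specified constructions. To our knowledge, neither a lower bound valid for all formulas nor a converse has been proved.

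\subsection{Objectives, methodology and results}
We ask which perturbations $\hat u$ of a form $u$ have a Christoffel formula, and what its least order is. To compare all formulas we look at the Christoffel--Darboux kernels $K_m$ and $\hat K_n$, which determine the polynomials and their norms. A formula of order $q$ is an identity
\begin{equation}\label{eq:CF}
R(y)\hat K_n(x,y)L(x)=K_m(x,y)+\eta(y)\,T^{-1}\xi(x),\qquad T\in\C^{q\times q}.
\end{equation}
The kernel connection formula of \cite{source} is of this type, with $L=W_C$, $R=W_G^{-1}$, $m=n$ and $q=Np$. We allow any regular meromorphic $L,R$ and any $m$, all depending on $n$.

The main result is Theorem \ref{teo:main}. For quasidefinite $u$, the least order in \eqref{eq:CF} either tends to infinity or is eventually constant. It is eventually constant exactly when $\hat u$ differs from $LuR$ by a form of finite rank, for some regular rational $L$ and $R$. The constant is then
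\[
d(u,\hat u)=\min_{L,R,k}\big(\delta_k(L)+\delta_k(R)+r(L,R)\big).
\]
Here $\delta_0$ is the McMillan degree, $\delta_k$ is its version for the shift $k=n-m$, and $r(L,R)$ counts the masses that the poles of $L$ and $R$ do not absorb. A single formula of given order, at one sufficiently large degree, already forces the rational relation.

The lower bound comes from an exact expression for the rank of $R\hat K_nL-K_m$. Hilbert's basis theorem makes it uniform in the factors. The matching formulas are in Theorem \ref{teo:formulas}. That theorem is a one-variable version, in Smith--McMillan coordinates, of the block elimination in \cite{Man}, and we claim no novelty for the existence of such formulas. We prove it because its exact order is needed.

We then evaluate $d(u,\hat u)$. The order $Np$ of \cite{source} is optimal for forms with only constant symmetries (Corollary \ref{coro:GU}). For Hankel forms, bounded order is equivalent to \eqref{eq:GU} with regular $W_C,W_G$, and Theorem \ref{teo:hankel} computes the order from a single $2p\times2p$ rational matrix. In the monic Hankel case $Np$ improves to $Np-\lfloor N/2\rfloor$, which is sharp (Corollary \ref{coro:weyr}).

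Minimality always refers to \eqref{eq:CF}. When $u$ has symmetries that are neither constant nor scalar, $d(u,\hat u)$ remains a minimum over its symmetries, which we do not evaluate.

\subsection{Layout of the paper}
The next two subsections fix the background. In \S\ref{S:rational} we define rational transformations and derive their formulas. The lower bound and the converse are proved in \S\ref{S:minimal}, and \S\ref{S:hankel} deals with Hankel forms. The appendix collects the orders in a table.

\subsection{On spectral theory of rational matrices}
Let $\cP:=\C^{1\times p}[x]$ and $\cQ:=\C^{p\times1}[y]$, and let $\cP_n,\cQ_n$ be their subspaces of degree less than $n$. We write $\epsilon_i$ for the unit rows, $[t^j]$ for a Laurent coefficient, and $\nu^\pm:=\max(\pm\nu,0)$. A square matrix function is \emph{regular} if its determinant is not identically zero. The local parameter at $z\in\C\cup\{\infty\}$ is $t=x-z$, or $t=1/x$ if $z=\infty$.

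\begin{pro}[Smith--McMillan forms, see \cite{Kai,BGR}]\label{pro:SM}
Let $L$ be a regular rational $p\times p$ matrix. At each $z\in\C\cup\{\infty\}$,
\[
L=E_z\diag\big(t^{\nu^L_1(z)},\dots,t^{\nu^L_p(z)}\big)F_z,
\]
where $E_z,F_z$ are rational matrices, analytic and invertible at $z$. The integers $\nu^L_i(z)$, called indices, are unique up to order. Finitely many are nonzero, and their total sum is zero. Moreover, $L=E\diag(\phi_i/\psi_i)F$ with unimodular matrix polynomials $E,F$ and coprime scalar polynomials $\phi_i,\psi_i$, and the indices at a finite $z$ are the orders of the $\phi_i/\psi_i$ at $z$.
\end{pro}

\begin{defi}[Shifted degree]
For $k\in\mathbb Z$ put $\nu_{i,k}(z):=\nu^L_i(z)$ for finite $z$, and $\nu_{i,k}(\infty):=\nu_i^L(\infty)-k$. Set
\[
a_k(L):=\sum_{z,i}\nu_{i,k}(z)^-,\qquad b_k(L):=\sum_{z,i}\nu_{i,k}(z)^+,\qquad \delta_k(L):=\frac12\sum_{z,i}|\nu_{i,k}(z)|.
\]
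\end{defi}
Thus $a_k(L)-b_k(L)=kp$, and $\delta_0(L)$ is the McMillan degree of $L$.

\begin{defi}[Pole vectors and spectral jets]\label{def:jets}
Fix $m,n\ge0$ and $k=n-m$. For a rational row $f$ put $f^{(z)}:=fF_z^{-1}$ for finite $z$, and $f^{(\infty)}:=x^{1-m}fF_\infty^{-1}$. The \emph{spectral jet} $\cJ_L(f)\in\C^{1\times b_k(L)}$ lists the numbers
\[
[t^j]f_i^{(z)},\qquad 0\le j<\nu_{i,k}(z).
\]
For $1\le j\le-\nu_{i,k}(z)$, the \emph{pole vector} $e_{z,i,j}$ is the principal part at $z$ of $t^{-j}\epsilon_iF_z$ if $z$ is finite, and the polynomial part of $x^{m-1+j}\epsilon_iF_\infty$ if $z=\infty$. These $a_k(L)$ rows form the matrix $\be(x)$.
\end{defi}

The next lemma is a form of the null--pole description of \cite{BGR}.

\begin{ma}\label{ma:spaces}
The pole vectors are independent modulo $\cP_m$. If $V:=\cP_m\oplus\operatorname{span}\be$, then $\cJ_L$ maps $V$ onto $\C^{1\times b_k(L)}$ with kernel $\cP_nL$. If $m\ge b_k(L)$, then
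\[
\dim(\cP_m\cap\cP_nL)=mp-b_k(L).
\]
\end{ma}
\begin{proof}
A rational row $f$ lies in $\cP_m$ if and only if $\ord_zf_i^{(z)}\ge0$ for all $z,i$. By Proposition \ref{pro:SM}, it lies in $\cP_nL$ if and only if $\ord_zf_i^{(z)}\ge\nu_{i,k}(z)$ for all $z,i$. We have $e_{z,i,j}^{(z)}=t^{-j}\epsilon_i+O(1)$ at $z$, while $e_{z,i,j}^{(z')}$ is analytic at every $z'\neq z$; at infinity both facts use $m\ge0$. Hence the sum defining $V$ is direct, and
\[
V=\big\{f:\ \ord_zf_i^{(z)}\ge\min(0,\nu_{i,k}(z))\text{ for all }z,i\big\}.
\]
This identifies the kernel. Surjectivity follows from $\dim V=mp+a_k(L)=np+b_k(L)$.

Let $\kappa_z:=\max_i\nu_{i,k}(z)^+$, so that $\sum_z\kappa_z\le b_k(L)$. If $m\ge b_k(L)$, Hermite interpolation lets us prescribe for $f\in\cP_m$ the first $\kappa_z$ Taylor coefficients at each finite $z$, together with the top $\kappa_\infty$ coefficients. Since $F_z$ is invertible at $z$, the map $\cJ_L$ is already onto on $\cP_m$. Its kernel there is $\cP_m\cap\cP_nL$.
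\end{proof}

For a regular rational $R$ acting on columns we apply this to $R^\top$ and transpose. We obtain a $p\times a_k(R)$ matrix $\be'(y)$ and jets $\cJ_R(g)\in\C^{b_k(R)\times1}$, such that $R\cQ_n$ is the kernel of $\cJ_R$ on $\cQ_m\oplus\operatorname{span}\be'$.

\subsection{On matrix biorthogonal polynomials}
A matrix of generalized kernels $u_{x,y}$ defines a bilinear map $\pr{\cdot,\cdot}_u:\cP\times\cQ\to\C$. This is all we use, and we call any such map a \emph{form}. It acts on matrices row by column. For matrix polynomials $W_1,W_2$, the form $W_1uW_2$ is $(f,g)\mapsto\pr{fW_1,W_2g}_u$. A form is \emph{Hankel} if $\pr{xf,g}_u=\pr{f,yg}_u$.

Let $\chi_n(x):=[I_p,xI_p,\dots,x^{n-1}I_p]^\top$ and $G_{[n]}:=\pr{\chi_n,\chi_n^\top}_u$. The level $n$ is \emph{normal} if $G_{[n]}$ is nonsingular; $n=0$ is always normal. The form is \emph{quasidefinite} if all levels are normal. For a block matrix with $A$ nonsingular we write $\Theta_*\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]:=D-CA^{-1}B$.

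\begin{defi}
At a normal level $n$, the monic polynomials $P_n,Q_n$, the norm $H_n$ and the Christoffel--Darboux kernel $K_n$ are given by
\begin{equation}\label{eq:def}
\begin{bmatrix}H_n&P_n(x)\\Q_n(y)&-K_n(x,y)\end{bmatrix}
=\Theta_*\left[\begin{array}{c|cc}
G_{[n]}&\pr{\chi_n,y^nI_p}_u&\chi_n(x)\\\hline
\pr{x^nI_p,\chi_n^\top}_u&\pr{x^nI_p,y^nI_p}_u&x^nI_p\\
\chi_n(y)^\top&y^nI_p&0
\end{array}\right].
\end{equation}
Objects attached to a second form $\hat u$ carry a hat.
\end{defi}

For quasidefinite $u$ we have $\pr{P_j,Q_l}_u=\delta_{j,l}H_j$ and $K_n(x,y)=\sum_{j<n}Q_j(y)H_j^{-1}P_j(x)$. So the leading coefficients of $K_n$ in $y$ and in $x$ determine $P_{n-1}$, $Q_{n-1}$ and $H_{n-1}$. In the notation of \cite{source}, our $P_n$, $Q_n$ and $K_n$ are $P_n^{[1]}$, $(P_n^{[2]})^\top$ and $K_{n-1}$.

\section{Matrix rational transformations}\label{S:rational}

\begin{defi}\label{def:defect}
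Let $u,\hat u$ be forms and $L,R$ regular rational matrices. Put
\[
\cP^L:=\{f\in\cP:fL\in\cP\},\qquad \cQ^R:=\{g\in\cQ:Rg\in\cQ\}.
\]
The \emph{defect} of $(L,R)$ is the bilinear map
\begin{equation}\label{eq:defect}
v(f,g):=\pr{f,g}_{\hat u}-\pr{fL,Rg}_u,\qquad f\in\cP^L,\quad g\in\cQ^R,
\end{equation}
and $r(L,R)$ is its rank. The pair is \emph{admissible} if $r(L,R)<\infty$, and $\hat u$ is then a \emph{rational transformation} of $u$. We set
\[
d_k(L,R):=\delta_k(L)+\delta_k(R)+r(L,R),\qquad d(u,\hat u):=\min_{L,R,k}d_k(L,R),
\]
with $d(u,\hat u)=\infty$ if there is no admissible pair.
\end{defi}

Since $a_k-b_k=kp$ for both factors,
\begin{equation}\label{eq:count}
\delta_k(L)+\delta_k(R)=a_k(L)+b_k(R)=b_k(L)+a_k(R).
\end{equation}
For fixed $L$ and $R$, the best $k$ is a median of their $2p$ indices at infinity.

\begin{rem}
In \eqref{eq:GU} take $L=W_C$ and $R=W_G^{-1}$. Then $\cQ^R=W_G\cQ$ and $r(L,R)=0$, whatever masses $\hat u$ has at the eigenvalues of $W_G$. For an Uvarov transformation take $L=R=I_p$; then $r(L,R)$ is the rank of $\hat u-u$.
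\end{rem}

\subsection{Masses and rational arguments}

\begin{ma}\label{ma:extension}
Let $(L,R)$ be admissible and $r=r(L,R)$. There are a bilinear extension $\pr{\cdot,\cdot}$ of $u$ to rational rows and columns, and linear maps $\alpha$ and $\beta$ from these to $\C^{1\times r}$ and $\C^{r\times1}$, such that
\begin{equation}\label{eq:ext}
\pr{f,g}_{\hat u}=\pr{fL,Rg}+\alpha(fL)\beta(Rg),\qquad f\in\cP,\quad g\in\cQ.
\end{equation}
\end{ma}
\begin{proof}
Factor the defect as $v(f,g)=\alpha(fL)\beta(Rg)$ on $\cP^L\times\cQ^R$, and extend $\alpha,\beta$ linearly. Then \eqref{eq:ext} prescribes $\pr{\cdot,\cdot}$ on $\cP L\times R\cQ$, and the prescription agrees with $u$ on $(\cP\cap\cP L)\times(\cQ\cap R\cQ)$. Choose a basis of the rational rows containing bases of $\cP\cap\cP L$, $\cP$ and $\cP L$, and do the same for columns. On pairs of basis vectors use the prescribed values where there are any, and zero elsewhere.
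\end{proof}

If the support of $u$ avoids the poles of $L$ and $R$, pairings of the $P_j$ and $Q_j$ with finite pole vectors are jets of second kind functions, corrected by the masses at those poles, as in \cite{source}. No support condition is needed below.

\subsection{Spectral Christoffel formulas}
Fix an admissible pair with data as in Lemma \ref{ma:extension}, a level $m$ normal for $u$, and $n\ge0$. Put $k=n-m$ and $G=G_{[m]}$.

\begin{defi}\label{def:T}
For rational rows $X$ and columns $Y$ let
\begin{align*}
X^\perp&:=X-\pr{X,\chi_m^\top}G^{-1}\chi_m,&
\cA(X)&:=\begin{bmatrix}\pr{X,\be'}&\cJ_L(X)&\alpha(X)\end{bmatrix},\\
Y^\perp&:=Y-\chi_m^\top G^{-1}\pr{\chi_m,Y},&
\cB(Y)&:=\begin{bmatrix}\pr{\be,Y}\\\cJ_R(Y)\\\beta(Y)\end{bmatrix}.
\end{align*}
Define
\begin{gather*}
T:=\begin{bmatrix}\pr{\be,\be'}&\cJ_L(\be)&\alpha(\be)\\\cJ_R(\be')&0&0\\\beta(\be')&0&-I_r\end{bmatrix}-\cB(\chi_m^\top)G^{-1}\cA(\chi_m),\\
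\xi(x):=\begin{bmatrix}\be(x)\\0\\0\end{bmatrix}-\cB(\chi_m^\top)G^{-1}\chi_m(x),\qquad
\eta(y):=\begin{bmatrix}\be'(y)&0&0\end{bmatrix}-\chi_m(y)^\top G^{-1}\cA(\chi_m).
\end{gather*}
Finally, for $X:=x^nL(x)$ and $Y:=y^nR(y)$ put
\[
\mathbf a:=\cA(X^\perp)-\begin{bmatrix}0&\cJ_L(X)&0\end{bmatrix},\qquad
\mathbf b:=\cB(Y^\perp)-\begin{bmatrix}0\\\cJ_R(Y)\\0\end{bmatrix}.
\]
\end{defi}

By \eqref{eq:count}, $T$ is square of order $d_k(L,R)$. For quasidefinite $u$, the term subtracted in $T$ equals $\sum_{j<m}\cB(Q_j)H_j^{-1}\cA(P_j)$, and similarly for $\xi$ and $\eta$.

\begin{teo}[Spectral Christoffel formulas, cf.\ \cite{Man}]\label{teo:formulas}
The matrices $\hat G_{[n]}$ and $T$ have the same nullity. When they are nonsingular,
\begin{align*}
\hat P_n(x)L(x)&=\Theta_*\begin{bmatrix}T&\xi(x)\\\mathbf a&X^\perp(x)\end{bmatrix},&
R(y)\hat Q_n(y)&=\Theta_*\begin{bmatrix}T&\mathbf b\\\eta(y)&Y^\perp(y)\end{bmatrix},&
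\hat H_n&=\Theta_*\begin{bmatrix}T&\mathbf b\\\mathbf a&\pr{X^\perp,Y}\end{bmatrix},
\end{align*}
and \eqref{eq:CF} holds with $q=d_k(L,R)$.
\end{teo}
\begin{proof}
Let $\Xi:=\left[\begin{smallmatrix}\chi_m\\\be\end{smallmatrix}\right]$ and $\Xi':=[\chi_m^\top,\be']$, and consider
\[
\left[\begin{array}{ccc|cc}
\pr{\Xi,\Xi'}&\cJ_L(\Xi)&\alpha(\Xi)&\pr{\Xi,Y}&\Xi(x)\\
\cJ_R(\Xi')&0&0&0&0\\
\beta(\Xi')&0&-I_r&\beta(Y)&0\\\hline
\pr{X,\Xi'}&0&\alpha(X)&\pr{X,Y}&X(x)\\
\Xi'(y)&0&0&Y(y)&0
\end{array}\right].
\]
We compute the nullity of the upper left block, and its Schur complement, in two ways. Eliminating the corner $G$ leaves
\begin{equation}\label{eq:first}
\left[\begin{array}{c|cc}
T&\mathbf b&\xi(x)\\\hline
\mathbf a&\pr{X^\perp,Y}&X^\perp(x)\\
\eta(y)&Y^\perp(y)&-K_m(x,y)
\end{array}\right].
\end{equation}

Alternatively, eliminate $-I_r$ first. This adds $\alpha\beta$ to each of the four pairings. By Lemma \ref{ma:spaces}, invertible row operations replace $\Xi$ by the rows of $\chi_nL$, on which $\cJ_L$ vanishes, followed by rows $\Gamma$ with $\cJ_L(\Gamma)=I$. Column operations likewise replace $\Xi'$ by $[R\chi_n^\top,\Gamma']$ with $\cJ_R(\Gamma')=I$. The block column of $\cJ_L$ and the block row of $\cJ_R$ now vanish outside these identity blocks. Pivoting on them deletes the rows $\Gamma$ and the columns $\Gamma'$, and changes no remaining entry. By \eqref{eq:ext} we are left with the matrix in \eqref{eq:def} for $\hat u$, with its last block column multiplied on the right by $L(x)$ and its last block row multiplied on the left by $R(y)$. Comparison with \eqref{eq:first} gives all the statements.
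\end{proof}

\subsection{Applications}
For monic $W_C,W_G$ in \eqref{eq:GU} and $m=n-N_G$, the rows of $T$ are an invertible combination of those of $\cA(P_{n-N_G}),\dots,\cA(P_{n+N_C-1})$. This is the matrix of spectral jets used in \cite{source}.

For a singular leading coefficient, take $p=2$, a quasidefinite $u$, and $\hat u=Wu$ with $W=I_2+cxE_{12}$, where $c\ne0$ and $E_{12}$ is the matrix unit. Let $L=W$, $R=I_2$ and $m=n\ge1$. The only nonzero indices are at infinity, where
\[
W=\begin{bmatrix}1&0\\t/c&-1/c\end{bmatrix}\begin{bmatrix}t^{-1}&0\\0&t\end{bmatrix}\begin{bmatrix}t&c\\1&0\end{bmatrix}.
\]
So $\be=[x^{n-1},cx^n]$ and $\cJ_L(f)=[x^{n-1}]f_1-c^{-1}[x^n]f_2$. Writing $P_n=x^nI_2+U_nx^{n-1}+\cdots$, we get the scalar $T=c(U_n)_{21}-1$. If $T\neq0$, then
\[
\hat P_nW=X^\perp-\frac cT\big([x^{n-1}]X^\perp\big)E_{12}P_n,\qquad
\hat Q_n=Q_n+\frac cT\,Q_{n-1}H_{n-1}^{-1}E_{12}H_n,
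\]
where $X^\perp=P_n+cE_{12}(P_{n+1}-U_{n+1}P_n)$.

\section{The minimal order of a Christoffel formula}\label{S:minimal}

\begin{defi}\label{def:CF}
Let $n$ be normal for $\hat u$. A \emph{Christoffel formula of order $q$ at level $n$} is an identity \eqref{eq:CF} in which
\begin{enumerate}
\item the \emph{base} $m$ is a normal level of $u$;
\item the \emph{factors} $L(x),R(y)$ are regular $p\times p$ matrices, meromorphic on some domains of $\C$;
\item $T$ is a nonsingular $q\times q$ matrix, and $\xi(x),\eta(y)$ are meromorphic matrices of sizes $q\times p$ and $p\times q$.
\end{enumerate}
The least such order is denoted by $q_n(u,\hat u)$.
\end{defi}

\subsection{Christoffel--Darboux kernels and the rank identity}
Regard
\[
\Delta(x,y):=R(y)\hat K_n(x,y)L(x)-K_m(x,y)
\]
as a tensor, that is, a finite sum of products of a column in $y$ and a row in $x$. Its rank is the least number of terms in such a sum. This is the least order of a formula with the given $L$, $R$ and $m$.

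\begin{pro}[Rank identity]\label{pro:rank}
With $n,m,L,R$ as in Definition \ref{def:CF}, put
\[
A:=\{f\in\cP_n:fL\in\cP_m\},\qquad C:=\{g\in\cQ_n:Rg\in\cQ_m\},
\]
and let $r_0$ be the rank on $A\times C$ of the map $v$ in \eqref{eq:defect}. Then
\begin{equation}\label{eq:rank}
\rank\Delta=(n+m)p-\dim A-\dim C+r_0.
\end{equation}
\end{pro}
\begin{proof}
The columns occurring in $\Delta$ lie in $U:=\cQ_m+R\cQ_n$. Since $\cQ_m\cap R\cQ_n=RC$, we have $\dim U=(n+m)p-\dim C$. The rank of $\Delta$ is the rank of the map $\varphi\mapsto\varphi(\Delta)$ on $U^*$, where $\varphi$ acts in the variable $y$.

From $K_m=\chi_m(y)^\top G_{[m]}^{-1}\chi_m(x)$ and its analogue for $\hat K_n$ we get $\varphi(\Delta)=fL-h$. Here $h\in\cP_m$ and $f\in\cP_n$ are the unique rows with
\begin{equation}\label{eq:repr}
\varphi(g)=\pr{h,g}_u\quad(g\in\cQ_m),\qquad \varphi(Rg)=\pr{f,g}_{\hat u}\quad(g\in\cQ_n).
\end{equation}
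If $\varphi(\Delta)=0$, then $h=fL$, so $f\in A$, and \eqref{eq:repr} gives $v(f,g)=0$ for all $g\in C$. Conversely, take $f\in A$ with $v(f,C)=0$ and put $h=fL$. The two rules in \eqref{eq:repr} agree on $RC$, so they define a unique $\varphi\in U^*$, and $\varphi(\Delta)=0$. The kernel of $\varphi\mapsto\varphi(\Delta)$ therefore has dimension $\dim A-r_0$.
\end{proof}

\begin{coro}\label{coro:rank}
Let $k=n-m$. Each of the numbers $|k|p$, $np-\dim A$, $np-\dim C$ and $r_0$ is at most $\rank\Delta$. If $L,R$ are rational and $m\ge\max(b_k(L),b_k(R))$, then
\begin{equation}\label{eq:rank2}
\rank\Delta=\delta_k(L)+\delta_k(R)+r_0.
\end{equation}
\end{coro}
\begin{proof}
The bounds follow from \eqref{eq:rank} and $\dim A,\dim C\le p\min(n,m)$. In the rational case Lemma \ref{ma:spaces} gives $\dim A=mp-b_k(L)$ and $\dim C=mp-b_k(R)$. Hence $\rank\Delta=kp+b_k(L)+b_k(R)+r_0$, which is \eqref{eq:rank2} by \eqref{eq:count}.
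\end{proof}

\subsection{The converse theorem}
Formula \eqref{eq:rank2} only involves a truncation of the defect. The next lemma shows that one truncation serves for all factors of bounded degree.

\begin{ma}\label{ma:hilbert}
Fix $u,\hat u$ and integers $\gamma,q\ge0$. For a quadruple $\theta=(D_1,D_2,D_3,D_4)$ of $p\times p$ matrix polynomials of degree at most $\gamma$, put $v_\theta:=D_1\hat uD_3-D_2uD_4$. There is $j_0$, independent of $\theta$, with the following property: if $v_\theta$ has rank $\ell\le q$ on $\cP_{j_0}\times\cQ_{j_0}$, then it has rank $\ell$ on $\cP\times\cQ$.
\end{ma}
\begin{proof}
The quadruples form a finite dimensional affine space, and the Gram matrix of $v_\theta$ has entries polynomial in $\theta$. So the set $Z_{j,\ell}$ of those $\theta$ for which $v_\theta$ has rank at most $\ell$ on $\cP_j\times\cQ_j$ is algebraic. Also $Z_{j+1,\ell}\subseteq Z_{j,\ell}$. By Hilbert's basis theorem, the $q+1$ chains with $\ell=0,\dots,q$ are constant from some $j_0$ on.
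\end{proof}

\begin{teo}[Minimal order and converse]\label{teo:main}
Let $u$ and $\hat u$ be arbitrary forms.
\begin{enumerate}
\item For each $q\ge0$ there is $n_0=n_0(q,u,\hat u)$ with the following property. If a Christoffel formula of order at most $q$ holds at a level $n\ge n_0$, with factors $L,R$ and base $m$, then $L$ and $R$ are rational, $(L,R)$ is admissible, and the order is at least $d_{n-m}(L,R)$.
\item Let $u$ be quasidefinite, and let $n$ run through the normal levels of $\hat u$. If $\hat u$ is a rational transformation of $u$, then
\[
q_n(u,\hat u)=d(u,\hat u)\quad\text{for all large }n.
\]
Otherwise $q_n(u,\hat u)\to\infty$.
\end{enumerate}
\end{teo}
\begin{proof}
(1) Suppose $\rank\Delta\le q<n$, and put $k=n-m$. By Corollary \ref{coro:rank}, $|k|p\le q$, $r_0\le q$, and $A$ has codimension at most $q$ in $\cP_n$.

We first bound the factors. For each $i$, the space $A$ meets both
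\[
\operatorname{span}\{\epsilon_i,x\epsilon_i,\dots,x^q\epsilon_i\}\qquad\text{and}\qquad\operatorname{span}\{x^{n-1-q}\epsilon_i,\dots,x^{n-1}\epsilon_i\}
\]
nontrivially. The first intersection shows that the $i$-th row of $L$ is rational, with a denominator of degree at most $q$. The second shows that this row is $O(x^{q-k})$ at infinity. Hence $L=O(x^{2q})$, and $\psi L$ is a polynomial for some nonzero scalar polynomial $\psi$ with $\deg\psi\le pq$. It follows that $\nu_i^L(z)\ge-\ord_z\psi$ for finite $z$, and $\nu_i^L(\infty)\ge-2q$. Therefore
\[
b_k(L)\le\delta_0(L)+|k|p\le p(p+2)q+q.
\]
The same argument applies to $R$. Since $m\ge n-q$, formula \eqref{eq:rank2} holds as soon as $n\ge p(p+2)q+2q$.

It remains to prove $r(L,R)=r_0$ for large $n$. The $\C[x]$-module $\cP^L$ contains $\psi\cP$. So it has a triangular basis whose diagonal entries divide $\psi$ and whose other entries are reduced modulo $\psi$. Thus $\cP^L=\cP D_1$ with $\deg D_1\le pq$, and $D_2:=D_1L$ is a polynomial of degree at most $\gamma:=(p+2)q$. In the same way $\cQ^R=D_3\cQ$, where $D_3$ and $D_4:=RD_3$ have degree at most $\gamma$. For this $\theta$ we have $v_\theta(f,g)=v(fD_1,D_3g)$, so $v_\theta$ has rank $r(L,R)$.

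Take $j_0$ from Lemma \ref{ma:hilbert}; it depends only on $q$, $u$ and $\hat u$. If $n\ge j_0+\gamma+q$, then $\cP_{j_0}D_1\subseteq A$ and $D_3\cQ_{j_0}\subseteq C$. So $v_\theta$ has rank at most $r_0\le q$ on $\cP_{j_0}\times\cQ_{j_0}$, and the lemma gives $r(L,R)\le r_0$. The reverse inequality is clear. By \eqref{eq:rank2}, $\rank\Delta=d_k(L,R)$.

(2) If $d(u,\hat u)<\infty$, choose $L,R,k$ attaining it. Theorem \ref{teo:formulas} with $m=n-k$ gives $q_n\le d(u,\hat u)$ for $n\ge k$. Part (1) with $q=d(u,\hat u)$ gives the opposite inequality for large $n$. If there is no admissible pair, part (1) shows that $q_n>q$ for every $q$ and all $n\ge n_0(q,u,\hat u)$.
\end{proof}

\begin{rem}
The threshold $n_0$ has to depend on the forms, because $\hat u$ may agree with $u$ on an arbitrarily large truncation and be unrelated to it afterwards.
\end{rem}

\subsection{Applications}
\subsubsection{Geronimus--Uvarov transformations of general forms}

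\begin{defi}
A \emph{symmetry} of $u$ is a pair $(L_0,R_0)$ that is admissible when $\hat u=u$.
\end{defi}

\begin{ma}\label{ma:sym}
If $(L,R)$ and $(L',R')$ are admissible for $u$ and $\hat u$, then $L'=LL_0$ and $R'=R_0R$ for a symmetry $(L_0,R_0)$ of $u$.
\end{ma}
\begin{proof}
Put $L_0=L^{-1}L'$ and $R_0=R'R^{-1}$. Let $\psi$ be a common scalar denominator of $L^{-1}$, $R^{-1}$, $L_0$ and $R_0$. For $f\in\psi\cP$ and $g\in\psi\cQ$, the expression $\pr{f,g}_u-\pr{fL_0,R_0g}_u$ is the difference of the two defects at $(fL^{-1},R^{-1}g)$. So it has finite rank on these subspaces, which have finite codimension.
\end{proof}

\begin{coro}\label{coro:GU}
Let \eqref{eq:GU} hold with regular $W_C,W_G$. Then
\[
d(u,\hat u)\le\min_k\big(\delta_k(W_C)+\delta_k(W_G^{-1})\big),
\]
with equality if all symmetries of $u$ are constant. The right-hand side is $Np$ if both leading coefficients are nonsingular, and is smaller otherwise.
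\end{coro}
\begin{proof}
The pair $(W_C,W_G^{-1})$ has zero defect. Constant factors do not change the indices, so Lemma \ref{ma:sym} gives the equality. With nonsingular leading coefficients,
\[
\delta_k(W_C)+\delta_k(W_G^{-1})=\tfrac12Np+\tfrac p2\big(|N_C+k|+|N_G-k|\big),
\]
whose minimum is $Np$. In general $\delta_0(W^{-1})=\delta_0(W)=\sum_i\nu_i^W(\infty)^-\le p\deg W$ for a regular polynomial $W$, with equality only if its leading coefficient is nonsingular.
\end{proof}

Forms with only constant symmetries exist. Take the positive definite form
\[
\pr{f,g}_u=\iint_{[0,1]^2}f(x)g(y)\,e^{xy}\,dx\,dy.
\]
For a symmetry with common denominator $\psi$, the kernel $\psi(x)\psi(y)\big(I_p-L_0(x)R_0(y)\big)e^{xy}$ has finite rank. A nonzero polynomial times $e^{xy}$ has infinite rank, because its nonzero sections at distinct values of $y$ are linearly independent. Hence $L_0(x)R_0(y)=I_p$, and both factors are constant.

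\subsubsection{Several variables}
Proposition \ref{pro:rank} uses only linear algebra. It holds for polynomials in $s$ variables of total degree less than $n$, with $np$ replaced by $ph_n$, where $h_n=\binom{n+s-1}{s}$. This shows that on affine space the growth rate $n^{s-1}$ of \cite{Man} cannot be lowered.

\begin{coro}
In $s$ variables, a Christoffel formula at level $n\ge1$ with rational factors has order at least $\binom{n+s-2}{s-1}$, unless $m=n$ and both factors are constant.
\end{coro}
\begin{proof}
The stated bound is $h_n-h_{n-1}$. If $m\ne n$, the order is at least $p|h_n-h_m|$. Suppose $m=n$ and some entry $L_{ij}=\phi/\psi$, in lowest terms, is not constant. Then $f\epsilon_i\in A$ forces $f=\psi f'$ with $\deg f'<n-\max(\deg\phi,\deg\psi)\le n-1$. So $A$ has codimension at least $h_n-h_{n-1}$ in $\cP_n$. The same argument applies to $R$.
\end{proof}

\section{Hankel forms}\label{S:hankel}

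In this section $u$ and $\hat u$ are Hankel. The Stieltjes series $S(x):=\sum_{j\ge0}\pr{x^jI_p,I_p}_u\,x^{-j-1}$ satisfies $\pr{f,g}_u=[x^{-1}]f(x)S(x)g(x)$. Rational matrices are expanded at infinity when they multiply $S$.

\subsection{Stieltjes series and the defect}
We use Kronecker's theorem \cite[Ch.~XV]{Gan}: a Hankel matrix $(c_{i+j})_{i,j\ge0}$ has finite rank if and only if $\sum_jc_jx^{-j-1}$ is rational.

\begin{pro}\label{pro:hankel}
A pair $(L,R)$ of regular rational matrices is admissible if and only if $M:=\hat S-LSR$ is rational. In that case let $\mu_1(z),\dots,\mu_{2p}(z)$ be the indices of
\[
\LL:=\begin{bmatrix}L&MR^{-1}\\0&R^{-1}\end{bmatrix}.
\]
Then
\begin{equation}\label{eq:dk}
d_k(L,R)=\frac12\sum_{z\in\C}\sum_{i=1}^{2p}|\mu_i(z)|+\frac12\sum_{i=1}^p\big(|\nu_i^L(\infty)-k|+|\nu_i^R(\infty)-k|\big).
\end{equation}
\end{pro}
\begin{proof}
The defect is $v(f,g)=[x^{-1}]fMg$. Let $\psi$ be a common denominator of $L$ and $R$. On the finite codimensional subspaces $\psi\cP$ and $\psi\cQ$, the defect is the block Hankel form of $\psi^2M$. Kronecker's theorem, applied to each entry, gives the first claim.

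Let $\varpi(L):=\sum_{z\in\C}\sum_i\nu_i^L(z)^-$ be the number of finite poles. By the global form in Proposition \ref{pro:SM}, it is the codimension of $\cP^L$ in $\cP$. We claim that
\begin{equation}\label{eq:poles}
\varpi(\LL)=\varpi(L)+\varpi(R^{-1})+r(L,R).
\end{equation}
Write $R=E\diag(\phi_i/\psi_i)F$. Then
\[
\cQ^R=F^{-1}\diag(\psi_i)\cQ,\qquad \cP+\cP R=\cP\diag(1/\psi_i)F.
\]
So a rational row $\Phi$ satisfies $[x^{-1}]\Phi g=0$ for all $g\in\cQ^R$ if and only if $\Phi\in\cP+\cP R$.

Now $\varpi(\LL)$ is the codimension in $\cP\oplus\cP$ of the space of pairs $(f,h)$ for which
\[
[f,h]\,\LL=\big[fL,\ (fM+h)R^{-1}\big]
\]
is a polynomial. A row $f$ occurs in such a pair if and only if $f\in\cP^L$ and $fM\in\cP+\cP R$. By the previous paragraph, this means $f\in\cP^L$ and $v(f,\cdot)=0$. These rows have codimension $\varpi(L)+r(L,R)$ in $\cP$. The pairs with $f=0$ have $h\in\cP^{R^{-1}}$, a space of codimension $\varpi(R^{-1})$. This proves \eqref{eq:poles}.

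Finally, $\frac12|\nu|=\nu^-+\frac12\nu$, and the finite indices of a matrix add up to the degree of its determinant. Since $\det\LL=\det L\det R^{-1}$, equation \eqref{eq:poles} becomes
\[
\frac12\sum_{z\in\C}\sum_i|\mu_i(z)|=\frac12\sum_{z\in\C}\sum_i\big(|\nu_i^L(z)|+|\nu_i^R(z)|\big)+r(L,R).
\]
Adding the terms at infinity gives \eqref{eq:dk}.
\end{proof}

For $p=1$ and up to a scalar factor, $\LL$ is the triangular matrix of a linear spectral transformation in the sense of \cite{Zhe}.

\subsection{The minimal order for Hankel forms}
For every nonzero scalar rational function $\lambda$, the pair $(\lambda^{-1}I_p,\lambda I_p)$ is a symmetry of a Hankel form. We call these symmetries \emph{scalar}.

\begin{rem}\label{rem:scalar}
Suppose the entries of $u$ are linearly independent over $\C[x]$, or that $u$ is symmetric and its entries on and above the diagonal are. Then all symmetries of $u$ are scalar. Indeed, if $S-L_0SR_0$ is rational, comparing the coefficients of the independent entries gives $L_0ZR_0=Z$ for every constant symmetric $Z$. So $R_0=L_0^{-1}$, and $L_0$ commutes with every such $Z$, which makes it scalar.

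For $p=1$ this covers every quasidefinite Hankel form. For any $p$ it covers the positive definite weight $(\delta_{i,j}+\varepsilon x^{\gamma_{ij}})\,dx$ on $[0,1]$, where $0<\varepsilon<1/p$ and the exponents $\gamma_{ij}=\gamma_{ji}\in(0,1)$ are distinct for $i\le j$.
\end{rem}

\begin{teo}[Minimal order for Hankel forms]\label{teo:hankel}
Let $u$ and $\hat u$ be Hankel. Then $d(u,\hat u)<\infty$ if and only if \eqref{eq:GU} holds for some regular matrix polynomials $W_C,W_G$. In that case, for any admissible pair $(L,R)$,
\begin{equation}\label{eq:min}
d(u,\hat u)\le\min_{(j_z),\,k}\ \frac12\bigg(\sum_{z\in\C}\sum_{i=1}^{2p}|\mu_i(z)-j_z|+\sum_{i=1}^p\big(|\nu_i^L(\infty)+J-k|+|\nu_i^R(\infty)-J-k|\big)\bigg).
\end{equation}
Here $k\in\mathbb Z$, $(j_z)_{z\in\C}$ is a finitely supported family of integers, and $J=\sum_zj_z$. Equality holds if all symmetries of $u$ are scalar.
\end{teo}
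\begin{proof}
Relation \eqref{eq:GU} says that $\hat SW_G-W_CS$ is a polynomial, and it makes $(W_C,W_G^{-1})$ admissible. Conversely, let $(L,R)$ be admissible and let $\psi$ be a common denominator of the entries of $\LL$. Then $\hat S(\psi R^{-1})-(\psi L)S=\psi MR^{-1}$ is a polynomial, so \eqref{eq:GU} holds with $W_C=\psi L$ and $W_G=\psi R^{-1}$.

For $\lambda=\prod_z(x-z)^{j_z}$, the pair $(L/\lambda,\lambda R)$ has the same $M$, and its matrix is $\LL/\lambda$. By \eqref{eq:dk}, the expression minimized in \eqref{eq:min} is $d_k(L/\lambda,\lambda R)$. If all symmetries are scalar, Lemma \ref{ma:sym} shows that these are all the admissible pairs, up to a constant in $\lambda$ that does not affect the order.
\end{proof}

\subsection{Applications}
\subsubsection{Geronimus--Uvarov transformations of Hankel forms}
Let \eqref{eq:GU} hold with nonsingular leading coefficients. For $L=W_C$ and $R=W_G^{-1}$ we obtain the matrix polynomial
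\[
\LL=\begin{bmatrix}W_C&\hat SW_G-W_CS\\0&W_G\end{bmatrix}.
\]
For $z\in\C$ and $l\ge1$, let $w_{z,l}:=\#\{i:\mu_i(z)\ge l\}$ be its Weyr numbers. Let $\sigma_J$ be the sum of the $J$ largest of them.

\begin{coro}\label{coro:weyr}
In this situation
\begin{equation}\label{eq:weyr}
d(u,\hat u)\le\min_{J\ge0}\big(p\max(N,2J)-\sigma_J\big)\le Np-\lfloor N/2\rfloor.
\end{equation}
The first inequality is an equality if all symmetries of $u$ are scalar. The second is an equality if $\det W_C\det W_G$ has simple zeros, or if $p=1$ and $W_C,W_G$ are coprime.
\end{coro}
\begin{proof}
The indices at infinity of $L$ and $R$ are $-N_C$ and $N_G$. After minimizing over $k$, their contribution to \eqref{eq:min} is $\frac p2|N-2J|$. The finite indices $\mu_i(z)$ are nonnegative and add up to $Np$, and
\[
\frac12\sum_{i=1}^{2p}|\mu_i(z)-j|=\frac12\sum_{i=1}^{2p}\mu_i(z)+p|j|-\sum_{1\le l\le j}w_{z,l}.
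\]
With $J_\pm:=\sum_zj_z^\pm$, the quantity minimized in \eqref{eq:min} is therefore at least
\[
\frac{Np}2+p(J_++J_-)-\sigma_{J_+}+\frac p2|N-2J_++2J_-|\ \ge\ p\max(N,2J_+)-\sigma_{J_+}.
\]
Since $w_{z,l}$ is nonincreasing in $l$, each value on the right is attained by suitable $j_z\ge0$. So the minimum in \eqref{eq:min} is the middle term of \eqref{eq:weyr}, and Theorem \ref{teo:hankel} applies.

Put $h=\lfloor N/2\rfloor$. The Weyr numbers are at most $2p$ and add up to $Np$, so at least $h$ of them are nonzero. Taking $J=h$ gives the second inequality. Under either of the last two hypotheses all Weyr numbers are at most $1$, so $\sigma_J\le J$. For $J\le h$ we have $Np-J\ge Np-h$. For $J>h$ we have $(2p-1)J\ge(2p-1)(h+1)\ge Np-h$. This gives the equality.
\end{proof}

For example, let $\hat u=Wu$ with $W$ monic and quadratic, and let $z_1$ be a simple eigenvalue of $W$. Theorem \ref{teo:formulas} with $L=W/(x-z_1)$, $R=(y-z_1)I_p$ and $m=n+1$ gives both families with a pivot of order $2p-1$.

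For $p=1$ and coprime $W_C,W_G$, every quasidefinite Hankel form has $d(u,\hat u)=\lceil N/2\rceil$. So the halving of the order known from \cite{AV,BDS,BS} is the best possible.

\subsubsection{Symmetric Christoffel transformations}
Let $\hat u=WuW^\top$ with $W$ monic of degree $N$. The adjugate method of \cite{source} leads to a pivot of order $2Np^2$. For $L=W$ and $R=W^\top$ the matrix $M$ is a polynomial, so $\LL$ has the same finite indices as $\diag(W,W^{-\top})$. These are $\pm\nu_i^W(z)$. The minimum in \eqref{eq:min} is thus attained at $j_z=0$ and $k=-N$, and equals $Np$. It is the minimal order whenever all symmetries of $u$ are scalar.

\appendix
\section{Table of minimal orders}

The last column is an upper bound for every form of the stated type. It is the exact minimal order when the symmetries of $u$ are constant (general forms) or scalar (Hankel forms).

\begin{center}
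\small
\begin{tabular}{@{}lll@{}}
\toprule
Transformation&Forms&Order\\
\midrule
\eqref{eq:GU}, nonsingular leading coefficients&general&$Np$\\
\eqref{eq:GU}, regular $W_C,W_G$&general&$\min_k\big(\delta_k(W_C)+\delta_k(W_G^{-1})\big)$\\
\eqref{eq:GU}, regular $W_C,W_G$&Hankel&right-hand side of \eqref{eq:min}\\
\eqref{eq:GU}, monic, $\det W_C\det W_G$ with simple zeros&Hankel&$Np-\lfloor N/2\rfloor$\\
\eqref{eq:GU}, $p=1$, coprime $W_C,W_G$&Hankel&$\lceil N/2\rceil$\\
$\hat u=WuW^\top$, $W$ monic of degree $N$&Hankel&$Np$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
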